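\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\hG}{\widehat G}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\pdinv}{pdinv}
\DeclareMathOperator{\mg}{mg}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\wk}{wk}
\DeclareMathOperator{\mer}{mer}
\DeclareMathOperator{\sgn}{sgn}

\title{A compositional shuffle theorem for LLT polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that each part of the composition in the compositional shuffle theorem may be replaced by an arbitrary tuple of partitions. On the symmetric function side, the operator $\BC_p$ is replaced by an operator attached to the LLT polynomial of the tuple. On the combinatorial side, a primitive parking function is replaced by a tuple of nests of labelled paths. The result holds for every rational slope, and also for the operators $\Theta_{e_k}\nabla$ of the compositional Delta theorem. In particular, if $G$ is the LLT polynomial of any tuple of partitions, then $\nabla\BC_{p_1}\cdots\BC_{p_r}G$ and $\Theta_{e_k}\nabla\BC_{p_1}\cdots\BC_{p_r}G$ are Schur positive up to an explicit sign. The corresponding statement for skew shapes is false.
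\end{abstract}
\maketitle

\section{Introduction}

Fix coprime positive integers $m,n$; the classical case is $m=n=1$. We follow a lattice path through its \emph{rank}, which a north step raises by $m$ and an east step lowers by $n$. A \emph{labelled path}, or parking function, begins and ends at rank $0$ and never has negative rank. Its north steps carry positive integers, called \emph{cars}, which increase strictly along each vertical run. We write $x^P$ for the product of the $x_c$ over the cars $c$ of $P$.

A \emph{column} is a maximal, possibly empty, run of north steps together with the east step that follows it. A path with $dm$ columns has \emph{size} $d$. Its returns to rank $0$ cut it into \emph{primitive} paths, whose sizes form a composition $p(P)$.

Haglund, Morse and Zabrocki \cite{HMZ} introduced the operators
\[
\BC_aF[X]=(-q)^{1-a}\,F\Big[X-\frac{1-1/q}{z}\Big]\sum_{i\ge0}z^ih_i[X]\,\Big|_{z^a},
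\qquad \BC_p=\BC_{p_1}\cdots\BC_{p_r}.
\]
For $m=n=1$, with $\nabla$ the operator of \cite{BG}, they conjectured that
\begin{equation}\label{eq:HMZ}
\nabla\BC_p1=\sum_{p(P)=p}t^{\area(P)}q^{\dinv(P)}x^P .
\end{equation}
Garsia, Xin and Zabrocki \cite{GXZ} proved that the two sides have the same scalar product with $e_ah_bh_c$. Carlsson and Mellit \cite{CM} proved \eqref{eq:HMZ} in full. Mellit \cite{Mel} extended it to all $(m,n)$, with $\nabla$ replaced by a linear map $\nabla_{m,n}$ satisfying $\nabla_{m,1}=\nabla^m$. D'Adderio and Mellit \cite{DM} extended it to $\Theta_{e_k}\nabla\BC_p1$.

A second line of work begins with the nested path formula for $\nabla s_\lambda$ conjectured by Loehr and Warrington \cite{LW}. Blasiak, Haiman, Morse, Pun and Seelinger proved it for all slopes \cite{Dens}, and Kim and Oh gave other proofs \cite{KO1,KO2}. For $\nabla$ of a general LLT polynomial there is a raising operator formula \cite{Sch}, which is not a positive one. We give a positive formula that joins the two lines and applies to the LLT polynomial of any tuple of partitions.

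\medskip
We begin with the symmetric functions. The cell in row $i$ and column $j$ of a diagram lies on \emph{diagonal} $i-j$. Let $\nu=(\nu_1,\dots,\nu_r)$ be a tuple of shapes. Cells $u\in\nu_i$ and $v\in\nu_{i'}$ form an \emph{attacking pair} $(u,v)$ in two cases:
\begin{itemize}
\item they lie on the same diagonal and $i<i'$;
\item the diagonal of $v$ is one more than that of $u$, and $i>i'$.
\end{itemize}
In a tuple $T$ of semistandard tableaux of shape $\nu$, an attacking pair is \emph{weak} if $T(u)\ge T(v)$. Let $\wk(T)$ count the weak pairs. The LLT polynomial $G_\nu$ \cite{LLT} is the sum of the monomials $x^T$, weighted by $q$ to the number of attacking pairs that are not weak. (In the notation of \cite{Dens} it belongs to the reversed tuple.) When the $\nu_i$ are nonempty partitions, we rescale $G_\nu$ to
\begin{equation}\label{eq:G}
\hG_\nu=(-q)^{-\alpha(\nu)}q^{-\delta(\nu)}\sum_Tq^{-\wk(T)}x^T .
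\end{equation}
Here $\alpha(\nu)$ is the number of cells on negative diagonals, and $\delta(\nu)$ is the number of pairs of cells on a common diagonal of a common $\nu_i$.

The functions $\BC_\lambda1$, with $\lambda$ a partition, form a basis. For $F=\sum_\lambda f_\lambda\BC_\lambda1$ we define the operator
\[
\BC[F]=\sum_\lambda f_\lambda\BC_\lambda .
\]
Thus $\BC[F]1=F$. If $\nu$ is a single row of length $a$, then $\hG_\nu=\BC_a1$ and $\BC[\hG_\nu]=\BC_a$.

\medskip
We turn to the paths. For $a\ge0$ and $b\ge-a$, a \emph{path of type} $(a|b)$ is a labelled path whose columns are numbered $-am,\dots,(b+1)m-1$, and in which no column with a negative number, other than the last column, ends at rank $0$. So type $(a|0)$ means primitive of size $a+1$. Negative $b$ will be needed only in Lemma \ref{lem:base}.

For a column $s$ and $c\ge0$, let $\rho_s(c)$ be the initial rank of $s$ plus $m$ times the number of its cars that are at most $c$. At \emph{time} $c\ge1$ the column \emph{rests} at $\rho_s(c)$ if $\rho_s(c-1)=\rho_s(c)$. Otherwise it \emph{climbs} to $\rho_s(c)$.

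Let $\lambda$ have Frobenius coordinates $a_i=\lambda_i-i$ and $b_i=\lambda'_i-i$, for $1\le i\le d$. A \emph{$\lambda$-nest} is a list of paths of types $(a_1|b_1),\dots,(a_d|b_d)$ such that
\begin{equation}\label{eq:nest}
\rho_s(c)\ne\rho_{s'}(c)\quad\text{for all }c\ge 0
\end{equation}
whenever $s$ and $s'$ are different columns with the same number. A \emph{$\nu$-block} is a list of paths made of a $\nu_1$-nest, then a $\nu_2$-nest, and so on, with no condition between different nests. A \emph{nested parking function} of shape $(\nu^1,\dots,\nu^\ell)$ is a sequence consisting of a $\nu^1$-block, \dots, a $\nu^\ell$-block. Its columns are totally ordered: first by block, then by number, then by the position of their path in the list.

Let $|P|$ be the total size of the paths of $P$. We define
\begin{align*}
\area(P)&=\textstyle\sum\lfloor r/n\rfloor,\ \text{ summed over the starting ranks $r$ of all north steps},\\
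\mg(P)&=\#\{(s,s',c): s<s',\ \text{at time $c$, $s'$ climbs to the rank at which $s$ rests}\},\\
\ov(P)&=\#\{(s,s',c): \text{at time $c$, $s$ rests strictly between $\rho_{s'}(c-1)$ and $\rho_{s'}(c)$}\},\\
\dinv(P)&=\mg(P)+\tfrac12\big(\ov(P)-(m-1)|P|\big).
\end{align*}
For $m=1$ we have simply $\dinv=\mg$. On ordinary parking functions these are the usual area and dinv (Lemma \ref{lem:dinv}).

\begin{theorem}\label{thm:main}
For all coprime $m,n\ge1$ and all tuples of partitions $\nu^1,\dots,\nu^\ell$,
\[
\nabla_{m,n}\,\BC[\hG_{\nu^1}]\cdots\BC[\hG_{\nu^\ell}]\,1=\sum_Pt^{\area(P)}q^{\dinv(P)}x^P ,
\]
where $P$ runs over the nested parking functions of shape $(\nu^1,\dots,\nu^\ell)$.
\end{theorem}

When $m=n=1$ there is also a \emph{marked model}. In it, the east step of a column may be followed by any number of \emph{marked} east steps, which belong to that column. Sizes and types are still defined by counting columns. We make three changes.
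\begin{itemize}
\item In \eqref{eq:nest} we also require that no east step of $s$ end at the same rank as an east step of $s'$.
\item The statistic $\mg$ also counts the pairs $s<s'$ in which a marked step of $s$ ends at the same rank as the unmarked east step of $s'$.
\item If $k_\rho$ marked steps start at rank $\rho$, we subtract $\sum\rho k_\rho$ from the area, and we set $\dinv=\mg+\sum\binom{k_\rho}2$.
\end{itemize}

\begin{theorem}\label{thm:theta}
For all $k\ge0$, all $\ell\ge1$ and all tuples of partitions $\nu^1,\dots,\nu^\ell$,
\[
\Theta_{e_k}\nabla\,\BC[\hG_{\nu^1}]\cdots\BC[\hG_{\nu^\ell}]\,1=\sum_Pt^{\area(P)}q^{\dinv(P)}x^P ,
\]
where $P$ runs over the nested parking functions of shape $(\nu^1,\dots,\nu^\ell)$ with $k$ marked steps.
\end{theorem}

If every $\nu^i$ is a single row, these are the theorems of \cite{CM,Mel,DM}, which our proof uses. If $\ell=1$ and $\nu^1$ is a single partition, Theorem \ref{thm:main} is a formula of Loehr--Warrington type for $\nabla_{m,n}s_\lambda$. Taking single rows in all places but the last gives formulas for $\nabla_{m,n}\BC_pG_\nu$ and $\Theta_{e_k}\nabla\BC_pG_\nu$.

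\begin{cor}\label{cor:pos}
The left sides in Theorems \ref{thm:main} and \ref{thm:theta} have Schur coefficients in $\mathbb N[q,t]$. In particular $(-1)^{\alpha(\nu)}\nabla_{m,n}\BC_pG_\nu$ and $(-1)^{\alpha(\nu)}\Theta_{e_k}\nabla\BC_pG_\nu$ are Schur positive, for every composition $p$, possibly empty, and every tuple of partitions $\nu$.
\end{cor}

For example, let $m=n=1$ and $\nu=((2,2),(1))$. Then
\[
\hG_\nu=-q^{-3}s_{221}-q^{-4}s_{32}=q^{-2}\BC_{311}1-q^{-1}\BC_{221}1 ,
\]
so \eqref{eq:HMZ} gives $\nabla\hG_\nu$ only as a difference. A $\nu$-block consists of a primitive path of size $3$, with cars $u,v,w$, followed by two paths with one car each, $y$ and $z$. Put $e=\chi(u<y<v)+\chi(u<z<v)+\chi(y<z)$. The two possible shapes of the first path give
\[
\nabla\hG_\nu=t^3\!\!\sum_{\substack{u<v<w\\ y,\,z}}\!\!q^{e}\,x_ux_vx_wx_yx_z
+t^2\!\!\sum_{\substack{u<v\\ w\le y,\ z}}\!\!q^{e+\chi(v<w)+\chi(z<w)}\,x_ux_vx_wx_yx_z .
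\]

One would like Corollary \ref{cor:pos} for all LLT polynomials, but that statement is false. The function $s_1^2$ is the LLT polynomial of the skew shape $(2,1)/(1)$, and also of two cells on distant diagonals, and
\[
\nabla s_1^2=s_2+(q+t-qt)s_{11}.
\]
We have not classified the tuples of skew shapes for which positivity survives. For tuples of rows, however, Theorem \ref{thm:main} already accounts for every positive case.

\begin{prop}\label{prop:rows}
Let $G$ be the LLT polynomial of a tuple of rows placed on arbitrary diagonals, and let $\mu$ be the partition formed by their lengths. If $G$ is not a scalar multiple of $\BC_\mu1$, then neither $\nabla G$ nor $-\nabla G$ is monomial positive.
\end{prop}

The proof of the two theorems rests on a recursion for tuples of hooks, which both sides satisfy. A \emph{word} is a sequence of letters $[a|b]$ with $a,b\ge0$. We call a function $f$ on nonempty words \emph{admissible} if the following hold for all words $U,V$, with $a>a'$ and $b\ge b'$ in (R2) and (R3), and $b\ge1$ in (R4):
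\begin{align*}
f(U[a|b][a|b']V)&=f(U[a|b'][a|b]V),\tag{R1}\\
f(U[a|b'][a'|b]V)&=q\,f(U[a'|b][a|b']V),\tag{R2}\\
f(U[a|b][a'|b']V)&=f(U[a'|b'][a|b]V)+(q-1)f(U[a'|b][a|b']V),\tag{R3}\\
f([a|b]V)&=f(V[a+1|b-1])+f([a|0]V[0|b-1]).\tag{R4}
\end{align*}

Given a tuple of partitions $\nu$, write down the letters $[a_1|b_1]\cdots[a_d|b_d]$ of each $\nu_i$ in turn. Let $w^\sigma$ be this word after the $b$'s of each $\nu_i$ have been permuted among themselves by $\sigma$, and set
\[
f\langle\nu\rangle=\sum_\sigma\sgn(\sigma)f(w^\sigma).
\]
For a partition $\lambda$ with $r$ parts, set $w_\lambda=[\lambda_1-1|0]\cdots[\lambda_r-1|0]$ and $\gamma(\lambda)=\sum_i(i-1)(\lambda_i-1)$.

\begin{theorem}\label{thm:rec}
Let $Z(w)$ be the function \eqref{eq:G} for the tuple of hooks obtained by reading each letter $[a|b]$ of $w$ as the hook with arm $a$ and leg $b$. Then $Z$ is admissible, and
\[
Z\langle\nu\rangle=\hG_\nu,\qquad Z(w_\lambda)=q^{-\gamma(\lambda)}\BC_\lambda1 .
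\]
\end{theorem}

Several ideas below come from earlier work. Kim and Oh \cite{KO2} deduced the Loehr--Warrington formula from the compositional shuffle theorem. They also observed that dinv differs from a count of crossings by a quantity depending only on the labelled steps used; our $\mg$ plays the same role. LLT polynomials are modelled by interacting paths in \cite{CGKM}, and the rotation behind (R4) appears in \cite{Dens}. Relations (R1)--(R3) are those of the quantum matrices of Dipper and Donkin \cite{DD}, and path models for quantum matrices are studied in \cite{Cas}. The network of Section 3 is the kind Stembridge \cite{St} used for Giambelli's formula. The recent preprint \cite{GKQZ} also concerns $\nabla$ and LLT polynomials. We have not been able to consult its text, so we cannot exclude overlap with it, most plausibly in the case $\ell=1$ of Theorem \ref{thm:main}. Nothing here depends on it.

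Section 2 lists the results we quote and proves three general lemmas. Section 3 proves Theorem \ref{thm:rec}. Section 4 shows that the paths satisfy the same recursion, compares the base cases, and concludes.

\section{Auxiliary identities and results}

We first state the two compositional theorems. For $F$ homogeneous of degree $d$, let $\nabla_{m,n}F=(-1)^{d(n+1)}\mathbf F_{dm,dn}1$, where $\mathbf F_{dm,dn}$ is the operator that Bergeron, Garsia, Leven and Xin \cite{BGLX} attach to $F$. The operator $\Theta_{e_k}$ is that of \cite{DIV}. We need only that these maps are linear and satisfy the next two propositions.

In an ordinary parking function, order the north steps by starting rank, breaking ties from left to right. Let $u$ come before $v$ in this order, with starting ranks $r_u$ and $r_v$. They form an attacking pair if $r_v<r_u+m$, or if $r_v=r_u+m$ and $v$ is strictly to the left of $u$. The pair is weak if the car on $u$ is at least the car on $v$, and $\wk(P)$ counts the weak pairs.

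Let $\pdinv(P)$ count the pairs formed by an east step starting at rank $e$ and a later north step starting at rank $r$, with $r<e\le r+m+n$. This is the usual condition $\frac{\rm arm}{{\rm leg}+1}\le\frac mn<\frac{{\rm arm}+1}{\rm leg}$ on the cells above the path. The dinv of \cite{BGLX} is $\pdinv-\wk$. For $m=n=1$ it is the classical statistic.

\begin{prop}[\cite{CM,Mel}]\label{prop:mel}
For every composition $p$,
\[
\nabla_{m,n}\BC_p1=\sum_{p(P)=p}t^{\area(P)}q^{\pdinv(P)-\wk(P)}x^P .
\]
\end{prop}

\begin{prop}[\cite{DM}]\label{prop:dm}
Let $m=n=1$. A rise is a north step that immediately follows a north step. Then $\Theta_{e_k}\nabla\BC_p1$ is the sum of $t^{\area}q^{\dinv}x^P$ over the labelled paths with $k$ decorated rises whose $i$th primitive piece has $p_i$ undecorated north steps. Here dinv is the classical statistic, and area is the sum of the starting ranks of the undecorated north steps.
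\end{prop}

\begin{prop}\label{prop:llt}
\textup{(a)} The LLT polynomial of a tuple of skew shapes is symmetric \textup{\cite{LLT,HHL}} and Schur positive \textup{\cite{GH}}.

\textup{(b)} Let $\lambda$ have $r$ parts, and let $Q'_\lambda$ be the modified Hall--Littlewood polynomial. Then
\[
\BC_\lambda1=(-q)^{r-|\lambda|}Q'_\lambda(X;1/q),\qquad
G_{((\lambda_1),\dots,(\lambda_r))}=q^{\sum(i-1)\lambda_i}\,Q'_\lambda(X;1/q).
\]
\end{prop}

The first identity in (b) is Jing's vertex operator formula, in the form used in \cite{HMZ}. The second is the case $t=0$ of the formula of \cite{HHL} for $\widetilde H_{\lambda'}$, with the order of the alphabet reversed.

\begin{lemma}\label{lem:red}
For each nonempty word $w$ there are Laurent polynomials $\kappa_\lambda(w)$ in $q$, almost all zero, such that $f(w)=\sum_\lambda\kappa_\lambda(w)f(w_\lambda)$ for every admissible $f$.
\end{lemma}

\begin{proof}
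We use induction on the sum $B$ of the second entries of the letters. If $B=0$, then (R2) with $b=b'=0$ sorts the first entries into decreasing order, at the cost of a power of $q$.

Let $B>0$, and consider two adjacent letters $[a|0][a'|b]$ with $b>0$. According as $a=a'$, $a>a'$ or $a<a'$, relation (R1), (R2) or (R3) rewrites them as a combination of pairs whose second entries are $b,0$, in this order. So we may assume that the first letter of $w$ has a positive second entry. Both words on the right of (R4) then have a smaller $B$.
\end{proof}

A \emph{network} is an acyclic directed graph with distinguished sources $A_a$ and sinks $B_b$, in which every vertex has at most two incoming edges. When there are two, one is called \emph{upper} and the other \emph{lower}. A \emph{route of type} $(a|b)$ is a directed path from $A_a$ to $B_b$. We assume that there are finitely many routes of each type, and we require the following planarity property.

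\begin{itemize}
\item[(P)] Let $\pi,\pi'$ be routes of types $(a|b),(a'|b')$, with $a>a'$ and $b\ge-a'$. If they have no common vertex, then $b>b'$. Otherwise $\pi$ enters their first common vertex by the upper edge, and $\pi'$ by the lower edge.
\end{itemize}

For a list of routes, let $\mer(\pi_1,\dots,\pi_r)$ count the triples $(i,i',v)$ such that $i<i'$, the route $\pi_i$ enters $v$ by the upper edge, and $\pi_{i'}$ enters $v$ by the lower edge. Call a weight on lists of routes \emph{local} if it has the following property. When all routes outside a consecutive sublist are fixed, the weight is $q^{\mer(\text{sublist})}$ times a function of the multiset of edges of the sublist.

In the next two lemmas we fix a local weight, and $f(w)$ is the total weight of the lists of routes whose types are the letters of $w$.

\begin{lemma}\label{lem:exch}
The function $f$ satisfies \textup{(R1)--(R3)}. If the network has sinks with negative index, \textup{(R2)} remains valid as long as $b'\ge-a'$.
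\end{lemma}

\begin{proof}
Fix all routes but the two in question. If these two meet, exchange their portions after the last common vertex. This keeps the multiset of edges and the value of $\mer$, so it keeps the weight. Two routes with the same source always meet, and (R1) follows.

Now let $a>a'$ and $b\ge b'$. By (P), all pairs of type $[a'|b][a|b']$ meet, and so do all pairs of type $[a|b'][a'|b]$. Let $M$ be the total weight of the former. By the exchange just described, the meeting pairs of type $[a'|b'][a|b]$ also have total weight $M$.

Next exchange the portions before the first common vertex. This brings the source $A_a$ into the first position. It keeps the multiset of edges, and by (P) it raises $\mer$ by one. So the meeting pairs of each of the types $[a|b'][a'|b]$ and $[a|b][a'|b']$ have total weight $qM$. This proves (R2).

Finally, a disjoint pair has $\mer=0$ in either order. Disjoint pairs therefore contribute equally to $[a|b][a'|b']$ and to $[a'|b'][a|b]$. Since $qM=M+(q-1)M$, we obtain (R3).
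\end{proof}

\begin{lemma}\label{lem:lgv}
$f\langle\nu\rangle$ is the total weight of the lists of type $w^{\rm id}$ in which the routes belonging to each $\nu_i$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Fix a total order on the vertices that increases along edges. Suppose that some two routes of the same $\nu_i$ meet, and take the least such $i$. Let $v$ be the last vertex lying on two routes of $\nu_i$. Among the routes of $\nu_i$ through $v$, take the first two in the list, and exchange their portions after $v$.

This is an involution, and it changes the sign of $\sigma$. The routes of $\nu_i$ share no vertex after $v$, and nothing changes up to $v$. Hence their $\mer$ and their multiset of edges are preserved, and so is the weight. All these terms cancel. In the remaining terms $\sigma$ is the identity, by (P).
\end{proof}

\section{Proof of Theorem \ref{thm:rec}}

It suffices to work with the variables $x_1,\dots,x_N$, for arbitrary $N$. Take the vertices $(j,c)$ with $j\in\mathbb Z$ and $1\le c\le N+1$. For $1\le c\le N$ the edges are as follows.
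\begin{itemize}
\item The \emph{cell edge} $e(j,c)$ goes from $(j,c)$ to $(j+1,c)$ if $j<0$, and to $(j+1,c+1)$ if $j\ge0$.
\item A \emph{vertical edge} goes from $(j,c+1)$ to $(j,c)$ if $j\le0$, and from $(j,c)$ to $(j,c+1)$ if $j\ge1$.
\end{itemize}
Put $A_a=(-a,N+1)$ and $B_b=(b+1,N+1)$ for $a,b\ge0$. At a vertex with $j\le0$ the cell edge is the upper one. At a vertex with $j\ge1$ the vertical edge is the upper one.

Draw the graph with small $c$ at the top. It is planar, and $\dots,A_1,A_0,B_0,B_1,\dots$ lie in this order along the bottom. If $a>a'$, a route from $A_a$ passes above $A_{a'}$ and stays above a route from $A_{a'}$ until they meet. This gives (P).

Reading $e(j,c)$ as an entry $c$ on diagonal $j$ identifies the routes of type $(a|b)$ with the hook tableaux
\[
T(-a)\ge\dots\ge T(0)<T(1)<\dots<T(b).
\]
We give a list of routes the weight $(-q)^{-\sum a}q^{-\wk(T)}x^T$, so that the total weight of type $w$ is $Z(w)$.

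\begin{lemma}\label{lem:Zlocal}
This weight is local. If two routes are disjoint, the number of weak pairs between them is the number of diagonals on which both have a cell.
\end{lemma}

\begin{proof}
Let $\pi$ precede $\pi'$ in the list. Let $c$ and $c^+$ be the entries of $\pi$ on diagonals $j$ and $j+1$, and let $c'$ be the entry of $\pi'$ on diagonal $j$. Read an absent entry as $N+1$. Put $D_j=1$ if both $c$ and $c'$ are present, and $D_j=0$ otherwise.

The cell of $\pi'$ on diagonal $j$ attacks, or is attacked by, only these two cells of $\pi$. We have $c<c^+$ for $j\ge0$ and $c\ge c^+$ for $j<0$, whenever $c$ is present. So the number of weak pairs formed in this way is
\[
\begin{cases}
D_j-\chi(c<c'<c^+)&\text{if } j\ge0,\\
D_j\big(1+\chi(c=c')\big)+\chi(c^+\le c'<c)&\text{if } j<0 .
\end{cases}
\]
In the first line, $c<c'<c^+$ says that $\pi$ enters $(j+1,c'+1)$ by the upper edge and $\pi'$ by the lower one. In the second, $c^+\le c'<c$ says that $\pi'$ enters $(j+1,c')$ by the upper edge and $\pi$ by the lower one.

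Let $E$ count the common cell edges with $j<0$. Let $S$ count the vertices with $j\le0$ that the two routes enter by different edges. Summing over $j$, we get
\begin{equation}\label{eq:wk}
\wk(\pi,\pi')=\sum_jD_j+E+S-\mer(\pi,\pi').
\end{equation}
The first three terms count pairs of edges by a rule that is symmetric in $\pi$ and $\pi'$. Summed over the pairs of routes in a consecutive sublist, they depend only on its multiset of edges.

A route outside the sublist precedes all of it or follows all of it, and \eqref{eq:wk} is additive in the edges of either route. So the contribution of such a route also depends only on that multiset. The same holds for $x^T$ and for $\sum a$. This proves locality. The last assertion is immediate from \eqref{eq:wk}.
\end{proof}

Lemma \ref{lem:exch} now gives (R1)--(R3).

Next apply Lemma \ref{lem:lgv}. Disjoint routes of types $(a_1|b_1),\dots,(a_d|b_d)$ are exactly the principal hooks of a semistandard tableau. Indeed, disjointness for $j\le0$ says that the columns increase strictly above the main diagonal, and disjointness for $j\ge1$ says that the rows increase weakly below it. By Lemma \ref{lem:Zlocal}, hooks of the same $\nu_i$ contribute $\delta(\nu)$ weak pairs in all. Hooks of different $\nu_i$ contribute the weak pairs of the tuple of tableaux. Hence $Z\langle\nu\rangle=\hG_\nu$.

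To prove (R4), take a filling of type $[a|0]V[0|b-1]$. Let $u$ and $v$ be the corners of its first and last hooks. Then $(u,v)$ is the only attacking pair between these two hooks. Moving a cell from diagonal $j$ of the last hook to diagonal $j+1$ of the first, or back, does not change its attacking pairs with the hooks of $V$.
\begin{itemize}
\item If $T(u)<T(v)$, move all cells of the last hook to the first. We get an arbitrary filling of type $[a|b]V$, with the same weight.
\item If $T(u)\ge T(v)$, move all cells of the first hook to the last. We get an arbitrary filling of type $V[a+1|b-1]$. It has one weak pair fewer and one more cell on a negative diagonal, so its weight is the negative of the original weight.
\end{itemize}
Thus $Z([a|0]V[0|b-1])=Z([a|b]V)-Z(V[a+1|b-1])$, which is (R4).

Finally, rows $i<i'$ of the tuple $((\lambda_1),\dots,(\lambda_r))$ form $\lambda_{i'}+(\lambda_{i'}-1)$ attacking pairs. The total is $\sum(i-1)\lambda_i+\gamma(\lambda)$. By Proposition \ref{prop:llt}(b),
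\[
Z(w_\lambda)=(-q)^{r-|\lambda|}q^{-\gamma(\lambda)}Q'_\lambda(X;1/q)=q^{-\gamma(\lambda)}\BC_\lambda1 .
\]
This proves Theorem \ref{thm:rec}. \qed

\section{The combinatorial side}

We first match our statistics with those of Section 2. A sequence of blocks, each consisting of one primitive path, is the same thing as an ordinary parking function with its columns ordered from left to right.

\begin{lemma}\label{lem:dinv}
For an ordinary parking function, $\dinv=\pdinv-\wk$. In the marked model, the paths with $k$ marked steps and $p(P)=p$ are in bijection with the decorated paths of Proposition \ref{prop:dm}, and the bijection preserves area, dinv and $x^P$.
\end{lemma}

\begin{proof}
Let $v$ be a north step with car $c$ and starting rank $r$, and let $s$ be an earlier column. Exactly one $\tau\in(r,r+m]$ is congruent modulo $m$ to the initial rank of $s$. The north steps of $s$ that form an attacking pair with $v$ are the one ending at $\tau$ and the one starting at $\tau$, when they exist.

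Suppose that the vertical part of $s$, which may be a single point, contains the rank $\tau$. Then exactly one of three things happens: the car just below $\tau$ is at least $c$, or the car just above $\tau$ is at most $c$, or $s$ rests at $\tau$ at time $c$. Therefore
\begin{equation}\label{eq:rest}
\chi(s\text{ rests at $\tau$ at time }c)=\chi(\text{the vertical part of $s$ contains }\tau)-\#\{\text{weak pairs of $v$ with }s\}.
\end{equation}

Sum this over $s$. The first term on the right then counts the steps before $v$ that start in $(r,r+m]$. On the other hand, $\pdinv$ counts the east steps before $v$ that start in $(r,r+m+n]$. The second count minus the first is the number of earlier east steps crossing the level $r+m+\frac12$, minus the number of earlier north steps crossing it. This is zero, since the path goes from rank $0$ to rank $r$. Summing over $v$, we obtain
\[
\pdinv-\wk=\mg+\ov^<,
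\]
where $\ov=\ov^<+\ov^>$ is split according as $s<s'$ or $s>s'$.

Let the path have size $d$, and let $h_0,\dots,h_{dm-1}$ be the initial ranks of its columns. Put $h_{dm}=0$. If $m\nmid g$, columns $j$ and $j+g$ never have the same rank, and their order by rank reverses exactly at the times counted by $\ov$. So they contribute
\[
\chi(h_{j+g}<h_j)-\chi(h_{j+g+1}<h_{j+1})
\]
to $\ov^<-\ov^>$. The sum over $j$ telescopes to $\chi(h_g<h_0)-\chi(h_{dm}<h_{dm-g})=-1$. There are $(m-1)d$ such values of $g$, and columns at a distance divisible by $m$ contribute nothing. Hence
\begin{equation}\label{eq:ov}
2\ov^<=\ov-(m-1)d ,
\end{equation}
which proves the first assertion.

Now let $m=n=1$. A primitive piece crosses the level $\rho-\frac12$ as often upwards as downwards. So it has as many points of rank $\rho$ between two north steps as between two east steps. Match these points in order, and replace the decoration on a rise by a mark on the east step leaving the matched point. This preserves the area and the composition.

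To compare the dinvs, regard each marked step as an empty column of the ordinary path, and use the first assertion. The unmarked columns give the triples in the original definition of $\mg$. A marked step starting at $\rho$ contributes the number of later north steps from $\rho-1$ to $\rho$. This equals the number of later east steps from $\rho$ to $\rho-1$. The unmarked ones give the additional pairs counted by $\mg$, and the marked ones give $\binom{k_\rho}2$ in all.
\end{proof}

We now treat the two models together. Bound the cars by $N$, and give $P$ the weight $t^{\area}q^{\dinv}x^P\xi^{k}$, where $k$ is the number of marked steps and $\xi$ is an indeterminate. The weight makes sense for any sequence of lists of paths, nested or not, provided we allow $q^{1/2}$.

Fix arbitrary lists of paths in all block positions but one. Let $W(w)$ be the total weight when the remaining position holds a list of paths whose types are the letters of $w$, with no nesting condition.

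\begin{prop}\label{prop:W}
The function $W$ is admissible, and $W\langle\nu\rangle$ is the total weight when the remaining position holds a $\nu$-block.
\end{prop}

\begin{proof}
We build a network with vertices $(j,c,\rho)$, where $j\in\mathbb Z$, $c\in\{0,\dots,N,*\}$ and $\rho\ge0$. Its edges are
\begin{align*}
(j,c-1,\rho)&\to(j,c,\rho)&&\text{rest (upper), for }1\le c\le N,\\
(j,c-1,\rho)&\to(j,c,\rho+m)&&\text{climb (lower), for }1\le c\le N,\\
(j,N,\rho+n)&\to(j,*,\rho)&&\text{unmarked east step (lower)},\\
(j,*,\rho+1)&\to(j,*,\rho)&&\text{marked step (upper), in the marked model only},\\
(j,*,\rho)&\to(j+1,0,\rho)&&\text{provided that $\rho>0$ or $j\ge0$}.
\end{align*}
Put $A_a=(-am,0,0)$. For each $b\in\mathbb Z$, add a sink $B_b$ with a single incoming edge from $((b+1)m-1,*,0)$. The routes of type $(a|b)$ are then the paths of type $(a|b)$. Two of them are disjoint exactly when they satisfy the nesting condition.

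We check (P). At the start of column $-a'm$, the route $\pi'$ has rank $0$ and $\pi$ has positive rank. Their ranks in any common column are congruent modulo $m$, so a climb cannot pass over the other route. Thus $\pi$ stays strictly above $\pi'$ until they meet. They can first meet in only two ways: $\pi'$ climbs to the rank at which $\pi$ rests, or a marked step of $\pi$ reaches the end of the unmarked east step of $\pi'$. In both cases $\pi$ uses the upper edge. If they never meet, then $\pi$ cannot reach rank $0$ in a column where $\pi'$ is present, so $b>b'$.

We check that the weight is local. Every ingredient except $\mg$ depends only on the multiset of edges. The statistic $\mg$ counts the pairs formed by an upper edge in one column and a lower edge in a later column, whose heads have the same last two coordinates. Fix a consecutive sublist of paths. The pairs that lie inside it and have the same column number are exactly those counted by $\mer$. For any other pair, the order of the two columns does not depend on which path of the sublist an edge belongs to. So the remaining pairs depend only on the multiset of edges of the sublist.

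Lemmas \ref{lem:exch} and \ref{lem:lgv} now give (R1)--(R3) and the assertion about $W\langle\nu\rangle$.

For (R4) we use the following observation.
\begin{itemize}
\item[$(*)$] Take all columns of the first path from some column on, lower their numbers by $m$, and make them a new path at the end of the list. This does not change the weight.
\end{itemize}
Indeed, the order of the columns enters the weight only through $\mg$. That statistic compares two columns of a block only when their numbers are congruent modulo $m$, and the order of such columns is unchanged.

Let the first path have type $(a|b)$ with $b\ge1$. If its column $m-1$ ends at positive rank, apply $(*)$ to the whole path. The result is an arbitrary list of type $V[a+1|b-1]$. Otherwise apply $(*)$ to the columns from number $m$ on. The result is an arbitrary list of type $[a|0]V[0|b-1]$. This proves (R4).
\end{proof}

There remain the base cases. Let $W_\lambda$ be the total weight when the remaining position is replaced by $r$ successive blocks, consisting of single primitive paths of sizes $\lambda_1,\dots,\lambda_r$.

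\begin{lemma}\label{lem:base}
$W(w_\lambda)=q^{-\gamma(\lambda)}W_\lambda$.
\end{lemma}

\begin{proof}
Put $a_i=\lambda_i-1$ and $V=[a_2|0]\cdots[a_r|0]$. For every $h\ge0$, a path of type $(a_1+h|-h)$ is just a primitive path of size $\lambda_1$. By $(*)$,
\[
W([a_1+h|-h]\,V)=W(V\,[a_1+h+1|-h-1]).
\]
We now move the last letter back to the front. If $a_i>h$, passing $[a_i|0]$ multiplies $W$ by $q$. This is (R2), which applies by Lemma \ref{lem:exch} because $-h-1\ge-a_i$. If $a_i\le h$, the two paths have no column number in common, and interchanging them changes nothing. So
\[
W([a_1+h+1|-h-1]\,V)=q^{\#\{i\ge2\,:\,a_i>h\}}\,W([a_1+h|-h]\,V).
\]
For large $h$, all columns of the first path precede those of the other paths, and we may regard it as a block of its own. The total factor gained is $q^{a_2+\dots+a_r}$. Induction on $r$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:theta}]
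Let $\nu$ be a tuple of partitions. By Lemma \ref{lem:red} there are coefficients $\kappa_\lambda$, depending only on $\nu$, such that $f\langle\nu\rangle=\sum\kappa_\lambda f(w_\lambda)$ for every admissible $f$. Put $f_\lambda=q^{-\gamma(\lambda)}\kappa_\lambda$. Theorem \ref{thm:rec} gives
\[
\hG_\nu=\sum_\lambda f_\lambda\BC_\lambda1,\qquad\text{hence}\qquad\BC[\hG_\nu]=\sum_\lambda f_\lambda\BC_\lambda .
\]
Proposition \ref{prop:W} and Lemma \ref{lem:base} give
\[
W\langle\nu\rangle=\sum_\lambda f_\lambda W_\lambda
\]
with the same coefficients, whatever the other blocks may be.

Apply this to each of the $\ell$ blocks in turn, and write $f^i_\lambda$ for the coefficients belonging to $\nu^i$. The total weight of the nested parking functions becomes
\[
\sum_{\lambda^1,\dots,\lambda^\ell}f^1_{\lambda^1}\cdots f^\ell_{\lambda^\ell}
\sum_{p(P)=\lambda^1\cdots\lambda^\ell}t^{\area(P)}q^{\dinv(P)}x^P\xi^{k},
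\]
where $\lambda^1\cdots\lambda^\ell$ is the concatenation.

In the unmarked model, Lemma \ref{lem:dinv} and Proposition \ref{prop:mel} identify the inner sum with $\nabla_{m,n}\BC_{\lambda^1}\cdots\BC_{\lambda^\ell}1$. In the marked model, Lemma \ref{lem:dinv} and Proposition \ref{prop:dm} identify its coefficient of $\xi^k$ with $\Theta_{e_k}\nabla\BC_{\lambda^1}\cdots\BC_{\lambda^\ell}1$. As $N$ is arbitrary, both theorems follow by linearity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pos}]
Fix the paths and the marks of a nested parking function, and let the cars vary. Collect into a \emph{group} the columns of one nest that have one number. Along a group the initial ranks decrease strictly, and so do the top ranks.

Place a north step with starting rank $r$ on diagonal $\lfloor r/m\rfloor$. The columns of a group then become the successive columns of a skew shape. For neighbouring columns, \eqref{eq:nest} says that a car starting at rank $r$ in the first is at most a car starting at rank $r-m$ in the second. So the allowed labellings are the semistandard fillings $T$ of these skew shapes.

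Order the groups by the residue in $\{0,\dots,m-1\}$ of their initial ranks, and then by the order of their columns. The attacking pairs of this tuple of skew shapes are those of Section 2, with ties broken by the order of the columns.

Consider two columns in different groups. If their ranks are congruent, \eqref{eq:rest} shows that their contribution to $\mg$ is a constant minus their number of weak pairs. If not, the same is true of each of their two contributions to $\ov$, and hence of their contribution to $\frac12\ov$. Columns in the same group contribute nothing, and the terms involving marks do not depend on the cars. Thus $\dinv$ is a constant minus $\wk(T)$. The sum over the cars is therefore a monomial in $q,t$ times an LLT polynomial, which is Schur positive by Proposition \ref{prop:llt}(a).

It remains to check the exponents. We have $\dinv\ge0$ by \eqref{eq:ov} applied to each path, and $\area\ge0$ by Lemma \ref{lem:dinv} applied to each path. Finally $\dinv$ is an integer, because the left side of Theorem \ref{thm:main} has coefficients in $\mathbb Q(q,t)$ and the right side has no cancellation.
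\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rows}]
Write $G=\sum c_\lambda(q)\BC_\lambda1$. The $Q'_\lambda$ are unitriangular in the Schur basis, so the $c_\lambda$ are Laurent polynomials. The function $G$ is Schur positive and equals $h_\mu$ at $q=1$. Hence it involves only the $s_\lambda$ with $\lambda\ge\mu$ in dominance order, and $c_\lambda=0$ unless $\lambda\ge\mu$. Since $\BC_\lambda1=\pm h_\lambda$ at $q=1$, we also have $c_\lambda(1)=0$ for $\lambda\ne\mu$.

By \eqref{eq:HMZ}, $\nabla\BC_\lambda1$ has degree $\sum_i\binom{\lambda_i}2$ in $t$, and this degree increases strictly with dominance. The leading coefficient comes from a single path, whose nonempty columns have heights $\lambda_i$. Its largest monomial symmetric function in dominance order is therefore $m_{\lambda'}$, so these leading coefficients are linearly independent.

If $c_\lambda\ne0$ for some $\lambda>\mu$, it follows that the leading coefficient of $\nabla G$ in $t$ is nonzero and vanishes at $q=1$. It must then contain terms of both signs.
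\end{proof}

\end{document}
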